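\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\numberwithin{equation}{section}
\def\D{\mathbb D}\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\db{\overline\partial}\def\F{\mathcal F}\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}
\title{THE SHARP STABILITY EXPONENT FOR CALDER\'ON'S PROBLEM WITH ROUGH
CONDUCTIVITIES IN THE PLANE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For planar conductivities bounded in $W^{\alpha,p}$, $0<\alpha<1$,
$2\le p\le\infty$, we show that Calder\'on's problem is stable in
$L^{p/(1+\alpha)}$ with modulus $|\log\rho|^{-\sigma}$ for every
$\sigma<\min\{\alpha,2\alpha^2\}$, whatever the ellipticity constant,
and for no $\sigma>\min\{\alpha,2\alpha^2\}$.
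\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in the plane and $\gamma$ a
measurable function, bounded between two positive constants. The Dirichlet
to Neumann map is given by
$$\langle\Lambda_\gamma f,\varphi|_{\partial\Omega}\rangle
=\int_\Omega\gamma\nabla u\cdot\nabla\varphi,\qquad\varphi\in H^1(\Omega),$$
where $\nabla\cdot(\gamma\nabla u)=0$ and $u|_{\partial\Omega}=f$.
Calder\'on asked whether $\Lambda_\gamma$ determines $\gamma$. Nachman
\cite{N} proved this for conductivities with two derivatives, Brown and
Uhlmann \cite{BU} with one, and Astala and P\"aiv\"arinta \cite{AP} with
none. The stability problem is to bound $\gamma_1-\gamma_2$ in terms of
$$\rho=\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_
{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}.$$

This requires a priori bounds, and since Alessandrini's work \cite{A} the
expected modulus has been $|\log\rho|^{-\sigma}$. For planar conductivities
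with more than one derivative, see \cite{BBR,S}. Barcel\'o, Faraco and Ruiz
\cite{BFR} reached the class $C^\alpha$, with an unspecified $\sigma$
depending on the ellipticity constant $K$. Clop, Faraco and Ruiz \cite{CFR}
admitted discontinuities: in $W^{\alpha,p}$ they proved $L^2$ stability with
$\sigma=c(K,p)\min\{\alpha,\frac12\}^2$, for an unspecified $c(K,p)>0$.
Faraco and Rogers \cite{FR} extended this to rougher domains. Faraco and
Prats \cite{FP} allowed any bounded domain and any integral modulus of
continuity; for Sobolev classes their exponent is again of order
$c(K,p)\alpha^2$.

In the other direction, Mandache \cite{Ma} showed that the logarithm cannot
be avoided. His counting method, developed in \cite{KRS} (see also
\cite{SJ}), bounds $\sigma$ by a multiple of the number of derivatives.
Calder\'on's linearization also suggests $\sigma=\alpha$, since it recovers
the frequencies up to $c|\log\rho|$. One may therefore suspect that both
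the dependence on $K$ and the square in \cite{CFR} come from the method. We
show that the first does and the second does not, and we find the exponent.

\begin{Theorem}\label{main}
Let $0<\alpha<1$ and $2\le p\le\infty$. Suppose that $\gamma_1,\gamma_2$
satisfy, in a bounded Lipschitz domain $\Omega\subset\C$,
\begin{itemize}
\item[(I)] Ellipticity: $1/K\le\gamma_j\le K$.
\item[(II)] Regularity: $\|\gamma_j\|_{W^{\alpha,p}(\Omega)}\le\Gamma_0$,
where $W^{\alpha,\infty}=C^\alpha$.
\end{itemize}
Then for each $0<\sigma<\min\{\alpha,2\alpha^2\}$ there is
$C=C(\Omega,K,\alpha,p,\Gamma_0,\sigma)$ such that, if $\rho\le\frac12$,
$$\|\gamma_1-\gamma_2\|_{L^{p/(1+\alpha)}(\Omega)}
\le\frac{C}{|\log\rho|^{\sigma}}.$$
\end{Theorem}

\begin{Theorem}\label{sharp}
Let $0<\alpha<1$ and $\sigma>\min\{\alpha,2\alpha^2\}$. In every bounded
Lipschitz domain there is a sequence of pairs $(\gamma_1,\gamma_2)$, equal
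to $1$ outside a fixed compact subset and tending to $1$ in $C^\alpha$,
such that $0<\rho\to0$ and
$$\|\gamma_1-\gamma_2\|_{L^1(\Omega)}\ge|\log\rho|^{-\sigma}.$$
\end{Theorem}

Since $C^{\alpha'}\subset W^{\alpha,p}$ for $\alpha'>\alpha$, the threshold
in Theorem \ref{main} is optimal for every $p\ge2$ and $K>1$, and in every
norm $L^q$ with $1\le q\le p/(1+\alpha)$. The case $p=\infty$ is the sharp
form of \cite{BFR}. In the $L^2$ norm of \cite{CFR}, interpolation with
$L^\infty$ gives every exponent
\begin{equation}\label{L2}
\sigma<\min\Big\{1,\frac{p}{2+2\alpha}\Big\}\,\min\{\alpha,2\alpha^2\},
\end{equation}
which is optimal when $p\ge2+2\alpha$. For $1\le p<2$ one has
$W^{\alpha,p}\cap L^\infty\subset W^{\alpha p/2,2}$, so \eqref{L2} applies
with $(\alpha p/2,2)$ in place of $(\alpha,p)$.

The exponent $2\alpha^2$ has the following informal explanation. The data
do not resolve lengths below $h=|\log\rho|^{-1}$. A $C^\alpha$ conductivity
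may oscillate at that scale with amplitude $h^\alpha$, and it then behaves
like a medium with anisotropy $h^{2\alpha}$. Such a medium can hide a
displacement of size $h^{2\alpha}$, which changes a $C^\alpha$ function by
$h^{2\alpha^2}$. The invisibility of changes of variables is Tartar's
observation \cite{KV}, and its relation with homogenization is discussed in
\cite{AC,FKR}. Our example is an isotropic analogue of the field rotator of
Chen and Chan \cite{CC}. The difficulty is to make it accurate up to an
exponentially small error.

Section \ref{scheme} collects the results we quote and outlines the
argument. Section \ref{reduction} reduces the problem to the disc. Sections
\ref{beltrami} and \ref{decay} estimate the complex geometric optics
solutions at low and at high frequency. The two theorems are proved in
Sections \ref{proofmain} and \ref{proofsharp}.

Two questions remain open here. We do not decide the endpoint
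$\sigma=\min\{\alpha,2\alpha^2\}$. Nor do we determine the best $L^2$
exponent when $p<2+2\alpha$; for $p\ge2$ our two bounds on it differ by a
factor of at most $1+\alpha$.

\subsection*{Notation}
We write $\D$ for the unit disc, $\partial,\db$ for the complex
derivatives, $e_k(z)=e^{ikz+i\bar k\bar z}$, and $f_B$ for the mean of $f$
on $B$. The Cauchy transform is
$\mathcal Cf(z)=\frac1\pi\int f(w)(z-w)^{-1}dA(w)$. The spaces
$W^{\alpha,p}$ and $H^{1/2}=W^{1/2,2}$ carry the Gagliardo norm. As the
range of $\sigma$ is open, we may always decrease $\alpha$ slightly. In
particular, Theorem \ref{main} also holds for the complex interpolation
spaces used in \cite{CFR}, and we may assume that $\alpha p\ne1$.

\section{Scheme of the proof}\label{scheme}

In this section conductivities satisfy (I) in $\C$ and equal $1$ outside a
compact subset of $\D$. We put $\mu=(1-\gamma)/(1+\gamma)$.

\paragraph{Complex geometric optics solutions.}
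We use the following results, from \cite[Sections 4--7]{AP} and from
\cite{BFR} (see also \cite[Section 2]{CFR}).

\begin{Theorem}[Astala--P\"aiv\"arinta]
For $k\in\C$ and $|\lambda|=1$, the equation
$\db f=\mu\overline{\partial f}$ has a unique $W^{1,2}_{loc}$ solution
$f^\lambda(z,k)=\lambda e^{ikz}(1+O(1/z))$. It has the form
$f^\lambda=\lambda e^{ik\phi^\lambda}$, where
$\phi^\lambda(\cdot,k)=z+O(1/z)$ is $K$-quasiconformal in $\C$ and
conformal outside $\overline\D$. With $f_\mu=f^1$ and $f_{-\mu}=-if^i$, the
functions
$$u_\gamma=\Re f_\mu+i\Im f_{-\mu},\qquad
u_{1/\gamma}=\Re f_{-\mu}+i\Im f_\mu$$
are continuous in $(z,k)$, smooth in $k$, and equal to $1$ at $k=0$. There
is a function $\tau(k)$ with $|\tau|\le1$ such that, for every $z$, both
$u_\gamma(z,\cdot)$ and $iu_{1/\gamma}(z,\cdot)$ solve
\begin{equation}\label{keq}
\db_k\psi=-i\tau\overline\psi .
\end{equation}
\end{Theorem}

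\begin{Theorem}[Barcel\'o--Faraco--Ruiz]\label{scat}
For two such conductivities, with $\rho$ measured on $\partial\D$, we have
$|\tau_1(k)-\tau_2(k)|\le Ce^{C|k|}\rho$, where $C=C(K)$.
\end{Theorem}

We set $\phi^\lambda(z,0)=z$. Real linearity and uniqueness give
\begin{equation}\label{flambda}
f^\lambda=\Re(\lambda u_\gamma)+i\Im(\lambda u_{1/\gamma}).
\end{equation}
Replacing $\gamma$ by $1/\gamma$ replaces $\tau$ by $-\tau$ and
$\phi^\lambda$ by $\phi^{-i\lambda}$.

We also need three classical facts, found in \cite{AIM}. First,
$|\phi^\lambda-z|\le C/(1+|z|)$. Second, by quasisymmetry, a
$K$-quasiconformal map $\phi$ of $\C$ satisfies, for each disc $B$ of
radius $r$,
\begin{equation}\label{qs}
|\phi(z)-\phi(z')|\le C\Big(\frac{|z-z'|}r\Big)^{1/K}
\inf_{c\in\C}\,(|\phi-c|)_B,\qquad z,z'\in2B.
\end{equation}
Third, the similarity principle: if $|\db\psi|\le C|\psi|$ near a closed
disc, then $\psi$ is a holomorphic function times the exponential of a
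continuous one. So if $\psi\neq0$ on the boundary circle, its number of
zeros inside is at most its winding number.

\begin{Lemma}\label{log}
We have $u_\gamma=e^S$, where $S$ is continuous on $\C^2$, $S(z,0)=0$, and
$$|S(z,k)-ikz|\le2|k|\sup_\lambda|\phi^\lambda(z,k)-z|+2.$$
The same holds for $u_{1/\gamma}$.
\end{Lemma}
\begin{proof}
By \eqref{flambda}, $|u_\gamma|=\max_\lambda\Re f^\lambda$. The real linear
map $\lambda\mapsto f^\lambda(z,k)$ is injective, so some $f^\lambda(z,k)$
is positive. Hence
$\min_\lambda|f^\lambda|\le|u_\gamma|\le\max_\lambda|f^\lambda|$. This
shows that $S$ exists and bounds $\Re(S-ikz)$.

The function $ik(\phi^\lambda-z)$ is continuous in $(\lambda,z,k)$: it is
a logarithm of a continuous function, is continuous in $z$, and tends to
$0$ as $z\to\infty$, locally uniformly in $(\lambda,k)$. Take
$\lambda=e^{-i\Im S(z,k)}$. Then $\Re f^\lambda>0$, and
$\Re(k\phi^\lambda)-\Im S$ is a continuous argument of $f^\lambda$ which
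vanishes at $k=0$. It therefore stays in $(-\pi/2,\pi/2)$, which bounds
$\Im(S-ikz)$.
\end{proof}

\paragraph{Strategy for stability.}
The data control $\tau$ for $|k|\lesssim N\approx|\log\rho|$. We first show
that, near a typical point, $|\phi^\lambda-z|$ is at most about
$t=N^{-\min\{1,2\alpha\}}$ on a suitable circle $|k|\approx N$. The degree
argument of \cite{AP,BFR} then shows that $u_{\gamma_1}$ and $u_{\gamma_2}$
agree up to a displacement of size $t$. At this stage \cite{BFR,CFR,FP}
interpolate and divide by $\partial f$, which costs powers depending on
$K$. We instead count zeros in $k$ a second time, and compare the means of
$\log\gamma_1$ and $\log\gamma_2$ directly at scale $t$.

\paragraph{Strategy for instability.}
An oscillating ring and its mirror image transmit each low Fourier mode in
the same way, except for a phase. Phases of successive rings add. A Newton
iteration, with one new ring per step, makes the total phase exponentially
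close to that of a rotation.

\section{Fractional Sobolev spaces and reduction to $\Omega=\D$}
\label{reduction}

\subsection{Extension of the conductivities}
By scaling, let $\overline\Omega\subset\D$. Recall Alessandrini's identity:
if $u_j$ is $\gamma_j$-harmonic, then
\begin{equation}\label{aless}
\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})u_1,u_2\rangle
=\int_\Omega(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla u_2 .
\end{equation}

\begin{Lemma}
Assume (I), (II) and $\alpha p\ne1$. The $\gamma_j$ have extensions
$\tilde\gamma_j$ satisfying (I), equal to $1$ outside a compact subset of
$\D$, with $\|\tilde\gamma_j-1\|_{W^{\alpha,p}(\C)}\le C$ and
$\|\Lambda_{\tilde\gamma_1}-\Lambda_{\tilde\gamma_2}\|\le C\rho$ on
$\partial\D$.
\end{Lemma}
\begin{proof}
By \eqref{aless} in $\D$ and in $\Omega$, the last property holds as soon
as $|\tilde\gamma_1-\tilde\gamma_2|\le C\rho$ outside $\Omega$. Extension
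by zero is bounded on $W^{\alpha,p}(\Omega)$ if $\alpha p<1$, and on the
functions of zero trace if $\alpha p>1$ \cite[Sections 1.4--1.5]{G}. In the
first case we extend by $1$.

In the second, take extensions $g_j$ with all the properties but the last.
We claim that $|g_1-g_2|\le C_1\rho$ a.e.\ on $\partial\Omega$. This is
boundary determination as in \cite{B}, and we include a proof. Almost every
$x_0\in\partial\Omega$ is a Lebesgue point of $g_j$, with value $c_j$ equal
to the trace \cite[Chapter 6]{AH}. Let $v$ be harmonic in $\Omega$ with
boundary values $f=(1-|x-x_0|/r)_+$. For small $r$ we have $0\le v\le1$,
$\|\nabla v\|_2\approx\|f\|_{H^{1/2}(\partial\Omega)}\approx1$, and
$\|\nabla v\|_3\le C\|f\|_{W^{1,3}(\Omega)}\le Cr^{-1/3}$ by \cite{JK}.
Caccioppoli's inequality with a logarithmic cutoff bounds the energy of $v$
outside $B(x_0,Ar)$ by $C/\log A$. Using H\"older's inequality inside that
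disc, and letting $r\to0$ and then $A\to\infty$, we get
$\|(\gamma_j-c_j)\nabla v\|_2\to0$. By \eqref{aless},
$\langle\Lambda_{\gamma_j}f,f\rangle=c_j\|\nabla v\|_2^2+o(1)$, and the
claim follows.

Let $E=g_1-g_2$ and let $E'$ be its truncation to $[-C_1\rho,C_1\rho]$.
Then $E-E'$ has zero trace. Take for $\tilde\gamma_1$ and $\tilde\gamma_2$
the truncations to $[1/K,K]$ of $g_2+E'+1_\Omega(E-E')$ and $g_2$.
\end{proof}

From now until the end of Section \ref{proofmain} we work with these
extensions and with $\Omega=\D$. We may assume that $\rho$ is positive and
small. Put
$$N=c_0|\log\rho|,\qquad h=1/N,\qquad L=\log N,$$
with $c_0=c_0(K)$ so small that each of the finitely many quantities
$e^{CN}\rho$ below is at most $h$.

\subsection{Local oscillation}
Let $\chi_r\ge0$ be a standard mollifier supported in $B(0,r)$. For
$h\le r\le1$ define
$$a_{j,r}=\tfrac12\chi_r*\log\gamma_j,\qquad
\nu_{j,r}=\frac{e^{2a_{j,r}}-\gamma_j}{e^{2a_{j,r}}+\gamma_j},\qquad
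\beta_r=\sum_{j=1,2}\big(|\nu_{j,r}|+r|\nabla a_{j,r}|\big).$$
These are bounded functions supported in $2\D$, and
$|\nu_{j,r}|\le\frac{K^2-1}{K^2+1}<1$. We measure the oscillation seen from
a point $z$ by
$$\Theta_r(z)=\Big(\int\frac{\beta_r(w)^2}{(r+|z-w|)^2}\,dA(w)\Big)^{1/2}.$$
We have $\|\gamma_j(\cdot+y)-\gamma_j\|_p\le C|y|^\alpha$. Together with
Young's inequality in $L^{p/2}$, this gives
\begin{equation}\label{osc}
\|\beta_r\|_2+\|\beta_r\|_p\le Cr^\alpha,\qquad
\|\Theta_r\|_{L^p(\D)}\le CL^{1/2}r^\alpha .
\end{equation}
Hypothesis (II) will be used only through \eqref{osc}, in the last step.

\section{Beltrami equations and mollified conductivities}\label{beltrami}

Fix $j$, $r$, $\lambda$ and $|k|\le2/r$, and drop the indices. Put
$$F^\lambda=e^a\Re f^\lambda+ie^{-a}\Im f^\lambda=\lambda e^{ikz+s},$$
where, with the principal logarithm,
\begin{equation}\label{sdef}
s=ik(\phi-z)+\operatorname{Log}
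\big(\cosh a+\bar\lambda^2e^{-2i\Re(k\phi)}\sinh a\big).
\end{equation}
This is the usual Liouville substitution with a mollified conductivity
(compare \cite{PPU}). The quantity inside the logarithm has real part at
least $e^{-|a|}$, so $s=ik(\phi-z)+O(1)$. Also $s$ is holomorphic outside
$2\D$ and vanishes at infinity. Hence $s=\mathcal C\db s$ and
$\|\partial s\|_2=\|\db s\|_2$.

For $f=u+iv$ the Beltrami equation reads $i\db v=-\gamma\db u$. Thus
$$\db F-\overline F\,\db a=(e^a-e^{-a}\gamma)\db u
=\nu\,(\db\,\overline F-F\,\db a).$$
Dividing by $F$, we obtain
\begin{equation}\label{seq}
\db s=Vg+\mathcal E,
\end{equation}
where
$$V=e_{-k}(\db a-i\bar k\nu),\qquad g=\bar\lambda^2e^{\bar s-s},\qquad
\mathcal E=\nu\,(e_{-k}g\,\overline{\partial s}-\db a).$$
Since $|g|=1$,
\begin{equation}\label{energy}
|\db s|\le|\nu||\partial s|+C\beta_r/r,\qquad\text{and so}\qquad
\|\nabla s\|_2\le C\|\beta_r\|_2/r .
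\end{equation}

\begin{Lemma}\label{low}
There is $\eta_0(K)>0$ with the following property. If $z_0\in\D$,
$h\le r\le1$ and $\eta:=L^2\Theta_r(z_0)+h\le\eta_0$, then for all
$|k|\le1/r$, $|\lambda|=1$ and $|z-z_0|\le r$,
$$|F^\lambda(z,k)-e^{ik(z-z_0)}F^\lambda(z_0,k)|
\le C\eta\,|F^\lambda(z_0,k)|.$$
\end{Lemma}
\begin{proof}
We must show that $|s(z)-s(z_0)|\le C\eta$. Write $\Theta=\Theta_r(z_0)$,
$B_R=B(z_0,R)$, and $\|\cdot\|_{q,R}$ for the $L^q$ norm with respect to
normalized area on $B_R$. For $R\ge r$ we have
$\|\beta_r\|_{2,R}\le C\Theta$ and $\|\nu\|_{4,R}\le C\Theta^{1/2}$. Let
$Y=\sup_{R\ge r}\|\nabla s\|_{2,R}$, which is finite. By \eqref{energy},
$$\|\db s\|_{4/3,R}\le CZ\quad(R\ge r),\qquad Z=\Theta/r+\Theta^{1/2}Y .$$
Split $\db s$ into its part in $B_{4R}$ and its parts in the at most $CL$
dyadic annuli outside $B_{4R}$ that meet $2\D$. As
$\mathcal C:L^{4/3}\to L^4$, the first part contributes at most $CRZ$ to
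$\|s\|_{2,2R}$. Each other part contributes a holomorphic function on
$B_{2R}$ with derivative at most $CZ$. Hence
$\inf_c\|s-c\|_{2,2R}\le CLRZ$. Caccioppoli's inequality for
\eqref{energy} now gives
$$\|\nabla s\|_{2,R}\le CR^{-1}\inf_c\|s-c\|_{2,2R}+C\Theta/r\le CLZ .$$
Take the supremum over $R$. Since $L\Theta^{1/2}\le\eta_0^{1/2}$, the term
containing $Y$ is absorbed, and $Y\le CL\Theta/r$. That is,
$\|\nabla s\|_{L^2(B_{2r})}\le CL\Theta$.

By Poincar\'e's inequality and \eqref{sdef}, the mean oscillation of
$k\phi$ on $B_{2r}$ is at most $C$. So \eqref{qs}, \eqref{sdef} and
$|\nabla a|\le C/r$ give $|s(z)-s(z')|\le C(|z-z'|/r)^{1/K}$ on $B_{2r}$.
For $|z-z_0|\le r$, consecutive means of $s$ on the discs
$B_{2r},B(z,r),\dots,B(z,2^{-n}r)$ differ by at most
$C\|\nabla s\|_{L^2(B_{2r})}$. Therefore
$|s(z)-s_{B_{2r}}|\le CnL\Theta+C2^{-n/K}$ for $n\geq1$. Choose
$n=\lceil KL/\log2\rceil$.
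\end{proof}

\section{Decay on good circles}\label{decay}

Here $s,V,g,\mathcal E$ are formed at scale $h$, and $N\le|k|\le2N$. Put
$b=\|\beta_h\|_2$ and $D=3\D$. For bounded $\psi$, duality and
\eqref{energy} give
\begin{equation}\label{pair}
\Big|\int\psi Vg\Big|\le C\|\psi V\|_{H^{-1/2}(\C)}\|g\|_{H^{1/2}(D)},
\qquad
\Big|\int\psi\mathcal E\Big|\le CNb\,\|\psi\beta_h\|_2 .
\end{equation}

\subsection{Estimates for the nonlinear equation}
The factor $g$ depends on the unknown $s$. We can nevertheless control half
a derivative of it, because it is bounded.

\begin{Lemma}\label{half}
Let $Q=1+\|V\|_{H^{-1/2}}^2+Nb^2$. Then
$\|g\|_{H^{1/2}(D)}\le CL^2Q^{1/2}$.
\end{Lemma}
\begin{proof}
Let $X=\|g\|_{H^{1/2}(D)}$, which is finite since $g\in W^{1,2}(D)$. Put
$\delta_ys=s(\cdot+y)-s$ and
$$I(y)=\int_D\min\{|\delta_ys|,|\delta_ys|^2\}=\int\varphi\,\delta_ys,
\qquad\varphi=\frac{1_D\,\overline{\delta_ys}}{\max\{1,|\delta_ys|\}}.$$
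Then $|\varphi|\le1$ and $\|\varphi\|_2^2\le I(y)$. Since
$s=\mathcal C\db s$, we have $I(y)=\int\psi\,\db s$ with
$$\psi(w)=\frac1\pi\int\varphi(z)
\Big(\frac1{z+y-w}-\frac1{z-w}\Big)dA(z).$$
Let $N^{-2}\le|y|\le6$. Integrating the modulus of the kernel gives
$\|\psi\|_\infty\le CL|y|$. The map $\varphi\mapsto\psi$ is a Fourier
multiplier bounded by $C\min\{|y|,|\xi|^{-1}\}$, so
$\|\psi\|_{H^{1/2}}\le C|y|^{1/2}I(y)^{1/2}$. Moreover
$\|g\psi\|_{H^{1/2}(D)}\le C(X\|\psi\|_\infty+\|\psi\|_{H^{1/2}})$ and
$\|\mathcal E\|_1\le CQ$. Thus \eqref{seq} yields
$$I(y)\le CQ^{1/2}\big(XL|y|+|y|^{1/2}I(y)^{1/2}\big)+CQL|y|,$$
whence $I(y)\le CL|y|(Q^{1/2}X+Q)$. For $|y|<N^{-2}$ we use
$I(y)\le|y|^2\|\nabla s\|_2^2\le CN^2|y|^2$. As
$|\delta_yg|\le2\min\{1,|\delta_ys|\}$,
$$X^2\le C+C\int_{|y|\le6}\frac{I(y)}{|y|^3}\,dA(y)
\le CL^2(Q^{1/2}X+Q),$$
and the lemma follows.
\end{proof}

\subsection{Choice of the circle}
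We gain smallness by averaging in the frequency, an idea of Haberman and
Tataru \cite{HT}. Only the radius is averaged, since the degree argument
needs a whole circle. For $q\in L^2$,
$$\sup_{|k|=R}\|e_{-k}q\|_{H^{-1/2}}^2
\le C\int\frac{|\hat q(\xi)|^2}{1+\big||\xi|-2R\big|}\,dA(\xi).$$
Applying this to $q=\psi\db a$ and $q=N\psi\nu$, for a fixed bounded
$\psi$, we get
\begin{equation}\label{average}
\frac1N\int_N^{2N}\sup_{|k|=R}\|\psi V\|_{H^{-1/2}}^2\,dR
\le CLN\|\psi\beta_h\|_2^2 .
\end{equation}

\begin{Prop}\label{circle}
There is $C_0=C_0(K)\ge10$ with the following property. Define
$$t(z)=C_0\big(h+L^3(b+h^{1/2})\Theta_h(z)\big).$$
If $z_0\in\D$ and $t(z_0)\le r\le1$, there is $R\in[N,2N]$ such that
$$|\phi_j^\lambda(z,k)-z|\le r/100\qquad
\text{for }|z-z_0|\le r,\ |k|=R,\ |\lambda|=1,\ j=1,2.$$
\end{Prop}
\begin{proof}
Let $\eps=\eps(K)$ be small. Cover $B=\overline B(z_0,r)$ by at most
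$C\eps^{-2}$ discs $B_i=B(z_i,\eps r)$ with $z_i\in B$. Then
$s_{B_i}=\int\psi_i\,\db s$, where $\psi_i$ is an average of Cauchy
kernels. Since $r\ge h$,
$$|\psi_i(w)|\le\frac{C}{\eps r+|w-z_i|}\le\frac{C_\eps}{h+|w-z_0|},
\qquad\|\psi_i\beta_h\|_2\le C_\eps\Theta_h(z_0).$$
By \eqref{average} and Chebyshev's inequality, there is one $R\in[N,2N]$
such that, for $|k|=R$, all $i$ and both conductivities,
$$\|V\|_{H^{-1/2}}\le C_\eps(LN)^{1/2}b,\qquad
\|\psi_iV\|_{H^{-1/2}}\le C_\eps(LN)^{1/2}\Theta_h(z_0).$$
Note that $V$ does not depend on $\lambda$. Now \eqref{pair} and Lemma
\ref{half} give $|s_{B_i}|\le C_\eps NL^3(b+h^{1/2})\Theta_h(z_0)$. By
\eqref{sdef}, $|\phi_{B_i}-z_i|\le C_\eps t(z_0)/C_0\le\eps r$ if $C_0$ is
large. Let $E=\sup_B|\phi-z|$. From \eqref{qs},
$$E\le2\eps r+C\eps^{1/K}(r+E),$$
so $E\le r/100$ if $\eps$ was small enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

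Let $\Delta=\{|k|\le3N\}$, and let $\mathcal S_j$ be the real vector space
of continuous solutions of \eqref{keq} on $\Delta$ with $\tau=\tau_j$. The
boundary data enter only through the next lemma.

\begin{Lemma}\label{transfer}
For each $\psi_2\in\mathcal S_2$ there is $\psi\in\mathcal S_1$ with
$\psi(0)=\psi_2(0)$ and
$\|\psi-\psi_2\|_\infty\le e^{CN}\rho\|\psi_2\|_\infty$.
\end{Lemma}
\begin{proof}
Put $\mathcal C_0G=\mathcal C(1_\Delta G)-\mathcal C(1_\Delta G)(0)$. We
take $\psi=\psi_2+v$, where
$$v=\mathcal C_0(-i\tau_1\bar v+G),\qquad
G=i(\tau_2-\tau_1)\overline{\psi_2}.$$
This is a real linear Fredholm equation of index zero in $C(\Delta)$. A
solution extends boundedly to $\C$ by the same formula. Set
$\omega=\mathcal C(-i1_\Delta\tau_1\bar v/v)$, with $\bar v/v=0$ where
$v=0$. Then $|\omega|\le CN$, and Liouville's theorem gives
$e^{-\omega}v=\mathcal C_0(e^{-\omega}G)$. So
$\|v\|_\infty\le e^{CN}\|G\|_\infty$. This proves uniqueness, hence
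existence, and Theorem \ref{scat} gives the estimate.
\end{proof}

The following is a local version of the degree argument in \cite{AP,BFR}.

\begin{Prop}\label{degree}
Let $z_0\in\D$, $t(z_0)\le r\le1$ and $|k|\le N$. There is
$w\in B(z_0,r)$ with
$|u_{\gamma_2}(z_0,k)-u_{\gamma_1}(w,k)|\le e^{CN}\rho$. The same holds for
the reciprocal conductivities.
\end{Prop}
\begin{proof}
We may assume $k\ne0$. Write $u_{\gamma_j}=e^{S_j}$, and apply Lemma
\ref{transfer} to $\psi_2=u_{\gamma_2}(z_0,\cdot)$. By Lemma \ref{log},
$|S_2(z_0,\cdot)|\le CN$ on $\Delta$. Hence $\psi=e^\Sigma$, with
$\Sigma(0)=0$ and $|\Sigma-S_2(z_0,\cdot)|\le1$. The function
$G(w,k)=S_1(w,k)-\Sigma(k)$ satisfies $G(w,0)=0$ and
$$|\db_kG|=|\tau_1|\,|e^{-2i\Im S_1}-e^{-2i\Im\Sigma}|\le2|G|.$$
Take $R$ from Proposition \ref{circle}. For $|w-z_0|=r$ and $|k|=R$, Lemma
\ref{log} and $Rr\ge10$ give
\begin{equation}\label{torus}
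|G(w,k)-ik(w-z_0)|\le Rr/25+5<Rr .
\end{equation}
So for such $w$ the function $G(w,\cdot)$ has winding number one on
$|k|=R$, and its only zero in $|k|\le R$ is $k=0$. Consequently the winding
number of $G(\cdot,k)$ on $|w-z_0|=r$ is defined and constant for
$0<|k|\le R$. It equals one by \eqref{torus}. Thus $G(\cdot,k)$ has a zero
$w\in B(z_0,r)$, and $u_{\gamma_1}(w,k)=\psi(k)$. For the reciprocals,
change $\tau_j$ to $-\tau_j$.
\end{proof}

We now pass from solutions to conductivities.

\begin{Prop}\label{compare}
Let $m\ge3$ be an integer, $z_0\in\D$ and $t(z_0)\le r\le1$. With
$\eta=L^2\Theta_r(z_0)+h$,
$$|a_{1,r}(z_0)-a_{2,r}(z_0)|\le C(K,m)\,\eta^{1-2/m}.$$
\end{Prop}
\begin{proof}
Constants may depend on $K$ and $m$, and we may assume that $\eta$ is small
in terms of them. Write $a_j=a_{j,r}$ and $\xi=rk$. Only $|\xi|\le1$ will
occur.

\emph{Step 1: frames.} Define real linear maps of $\C$ by
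$$\F_j(z,k)\zeta=(\Re\zeta)\,e^{a_j(z)}u_{\gamma_j}(z,k)
+(\Im\zeta)\,e^{-a_j(z)}\,iu_{1/\gamma_j}(z,k).$$
For fixed $z,\zeta$ this function of $k$ belongs to $\mathcal S_j$. By
\eqref{flambda}, $\Re(\lambda\,\F_j\zeta)=\Re(\zeta F_j^\lambda)$. So
$\F_j$ is the transpose of $\lambda\mapsto F_j^\lambda$ for the pairing
$\Re(\lambda\zeta)$. This transposition preserves norms and fixes
multiplication by a complex number. Hence $\|\F_j^{\pm1}\|\le e^{CN}$ on
$2\D\times\Delta$, and Lemma \ref{low} becomes
\begin{equation}\label{frame}
\|\F_j(z_0,k)^{-1}\F_j(z,k)-e^{ik(z-z_0)}\|\le C\eta,
\qquad|z-z_0|\le r,\ |\xi|\le1 .
\end{equation}
Put $A(\xi)=\F_1(z_0,k)^{-1}\F_2(z_0,k)$. Proposition \ref{degree} and
\eqref{frame} bound the images of $1$ and of $i$, so
\begin{equation}\label{Abound}
\|A(\xi)\|\le C,\qquad|\xi|\le1 .
\end{equation}
Write $A\zeta=A_+\zeta+A_-\bar\zeta$. Then
$A_-(0)=\sinh(a_2(z_0)-a_1(z_0))$, and it suffices to estimate this number.

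\emph{Step 2: approximate polynomials.} For a complex polynomial
$P=\sum_{l=0}^mP_l\xi^l$ put $\|P\|=\sum|P_l|$ and
$$\Pi_jP=\frac1{2\pi}\int_0^{2\pi}\F_j(z_0+re^{i\vartheta},\cdot)
\Big(\sum_lP_l\,l!\,i^{-l}e^{-il\vartheta}\Big)d\vartheta
\ \in\mathcal S_j .$$
The map $\Pi_j$ is real linear. For a function $\psi$ of $k$, let
$[\psi](\xi)=\F_1(z_0,k)^{-1}\psi(k)$. Expanding the exponential in
\eqref{frame}, and using \eqref{Abound}, we find on $|\xi|\le1$
\begin{equation}\label{poly}
[\Pi_1P]=P+O(\eta\|P\|),\qquad[\Pi_2P]=AP+O(\eta\|P\|).
\end{equation}

\emph{Step 3: a mean value property.} Let $\delta=(C_1\eta)^{1/m}<1/2$,
with $C_1$ large. Let $Z$ consist of $0$ and the $m$ roots of
$\xi^m=\delta^m$, and let $\langle\cdot\rangle$ denote the mean over these
$m$ roots. We claim that, if $\psi\in\mathcal S_1$ and $|[\psi]|\le1$ on
$|\xi|\le1$, then $v=[\psi]$ satisfies
\begin{equation}\label{mean}
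|v(0)-\langle v\rangle|+|\langle\xi v\rangle|\le C\eta .
\end{equation}
Lagrange interpolation gives $\|P\|\le C\delta^{-m}\max_Z|P|$. So by
\eqref{poly} and the choice of $C_1$, the real linear map
$P\mapsto[\Pi_1P]|_Z$ is injective, and therefore onto $\C^{m+1}$. Choose
$P$ such that $\Pi_1P-\psi$ vanishes on $Z$.

Pick a radius in $[1/2,1]$ at distance at least $c(m)$ from the moduli of
the roots of $P$. Factoring $P$, we see that $|P|\ge c\|P\|$ on that
circle. If $\|P\|$ exceeded a large constant, then by \eqref{poly}
$[\Pi_1P-\psi]$ would have the same winding number there as $P$, which is
at most $m$. So would $\Pi_1P-\psi$, because $\F_1(z_0,\cdot)$ is
invertible throughout the disc and has determinant one at $k=0$. But
$\Pi_1P-\psi\in\mathcal S_1$ has $m+1$ zeros inside the circle, contrary to
the similarity principle.

Thus $\|P\|\le C$, and $v=P+O(\eta)$ on $Z$. Since
$\langle P\rangle=P(0)+P_m\delta^m$ and
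$\langle\xi P\rangle=P_{m-1}\delta^m$, we get \eqref{mean}.

\emph{Step 4: conclusion.} Let $P$ be one of $1,i,\xi,i\xi$, and apply
Lemma \ref{transfer} to $\Pi_2P$. By \eqref{poly}, the resulting
$\psi\in\mathcal S_1$ has $[\psi]=AP+O(\eta)$, which is bounded by
\eqref{Abound}. Hence \eqref{mean} holds for $v=AP$. The two functionals in
\eqref{mean} are complex linear, and $AP+iA(iP)=2A_-\overline P$. So
\eqref{mean} holds for $v=A_-$ and for $v=\bar\xi A_-$. This gives
$$|A_-(0)-\langle A_-\rangle|\le C\eta,\qquad
\delta^2|\langle A_-\rangle|=|\langle\xi\bar\xi A_-\rangle|\le C\eta,$$
and therefore $|A_-(0)|\le C\eta^{1-2/m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=1+\sum_rr^{-\alpha}(\beta_r+\Theta_r)$, summed over dyadic
$r\in[h,1]$. By \eqref{osc},
$$\|G\|_{L^p(\D)}\le CL^{3/2},\qquad
\|t\|_{L^p(\D)}\le CL^4h^{\min\{1,2\alpha\}}.$$
At a point $z\in\D$ with $t(z)\le1$, choose a dyadic $r\le1$ with
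$t(z)\le r<2t(z)$. Since $\eta\ge h$ and $h\le r^\alpha$, Proposition
\ref{compare} gives, almost everywhere,
$$|\gamma_1-\gamma_2|\le C\big(\beta_r+|a_{1,r}-a_{2,r}|\big)
\le CN^{2/m}L^2\,G\,t^\alpha .$$
Where $t>1$ the final bound is trivial. By H\"older's inequality,
$$\|\gamma_1-\gamma_2\|_{L^{p/(1+\alpha)}(\D)}
\le CN^{2/m}L^2\|G\|_p\|t\|_p^\alpha
\le CL^8N^{2/m-\min\{\alpha,2\alpha^2\}}.$$
It remains to take $m$ large.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

By scaling and \eqref{aless}, it suffices to construct the examples in
$\D$. We use the conformal coordinate $x+i\theta=\log z$, in which the
equation keeps its form; $\partial$ and $\db$ now refer to it. The notation
of Sections \ref{reduction}--\ref{proofmain} is no longer in force.

Fix $0\ne\zeta\in C_c^\infty(-4,-3)$, real valued. For a large integer $m$,
let
\begin{equation}\label{core}
\gamma_1,\gamma_2=1\pm\frac{m^{-\alpha}}{\log m}\,\zeta(x)\cos m\theta
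\qquad\text{in }\{x<-2\}.
\end{equation}
These tend to $1$ in $C^\alpha$, their $L^1$ distance is at least
$cm^{-\alpha}/\log m$, and $\gamma_2(x,\theta)=\gamma_1(x,\theta+\pi/m)$.

Suppose first that we extend both by $1$. By \eqref{aless} and symmetry,
the entries of $\Lambda_{\gamma_j}-\Lambda_1$ in the basis $e^{in\theta}$
are $O(|nn'|^{1/2}e^{-3\max\{|n|,|n'|\}})$, as in \cite{Ma}. They vanish
unless $m$ divides $n-n'$, and the diagonal entries agree for $j=1,2$.
Hence $\rho\le Ce^{-m}$, while $\rho>0$ by \cite{AP}. This proves the
theorem for $\sigma>\alpha$.

It remains to treat $\alpha<1/2$ and $\sigma>2\alpha^2$. For a large
integer $M$, put
$$L=\log M,\qquad N=ML^{-5},\qquad g=\lceil ML^{-2}\rceil,\qquad
\ell=L^{-2}.$$
Let $\mathcal A_S$ be the space of bounded odd holomorphic functions on
$|\Re\lambda|<S$ which are real on the real axis, with supremum norm
$\|\cdot\|_S$.

\subsection{The phase of a ring}
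A \emph{ring} is a conductivity $e^{2a}$ with
$a=b(x)e^{i\omega\theta}+\overline{b(x)}e^{-i\omega\theta}$. Here
$\omega\in[M/2,M]$ is an integer, and $b$ is Lipschitz, supported in an
interval of length $\ell$, with
$$|b|_*:=M\|b\|_\infty+\|b'\|_\infty\le N.$$
With $q=b'+\omega b$, define
\begin{equation}\label{Phi}
\Phi_b(\lambda)=2\iint\sinh(\lambda(x-x'))\,e^{-\omega|x-x'|}
q(x)\overline{q(x')}\,dx\,dx'.
\end{equation}
For $u=\sum u_n(x)e^{in\theta}$ we write
$y_n(u;x)=(u_n(x),u_n'(x))\in\C^2$. For two solutions of one conductivity
equation, the Wronskian
$W(u,v)=\frac1{2\pi}\int_0^{2\pi}\gamma(uv_x-u_xv)\,d\theta$ does not
depend on $x$. Where $\gamma=1$ it equals $\sum_n\det(y_n(u),y_{-n}(v))$.

\begin{Lemma}\label{ring}
For a ring supported in $0\le x\le\ell$, there are
$\varphi\in\mathcal A_{\omega-g}$ and $2\times2$ matrices $T_n$, for
integers $0<|n|\le N$, such that:
\begin{itemize}
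\item[(a)] $\|T_n^{\pm1}\|\le e^{CN}$ and $\det T_n=e^{i\varphi(2n)}$.
\item[(b)] Each solution $u$ in $-2\ell<x<3\ell$ with $\|\nabla u\|_2\le1$
satisfies $y_n(u;2\ell)=T_ny_n(u;-\ell)+O(e^{-M\ell/4})$.
\item[(c)] $|i\varphi-\Phi_b|\le C|b|_*^3/g^2$ on $|\Re\lambda|<\omega-g$.
\end{itemize}
\end{Lemma}
\begin{proof}
As in \cite{BU}, the pair $(\psi_1,\psi_2)=e^a(\partial u,\db u)$ solves
\begin{equation}\label{dirac}
\db\psi_1=-(\partial a)\psi_2,\qquad\partial\psi_2=-(\db a)\psi_1 .
\end{equation}
Let $\lambda=2n$ be complex, with $|\Re\lambda|<\omega-g$. On pairs
$\sum_j\Psi_j(x)e^{i(n+j\omega)\theta}$, the system reads
$\Psi'=(D+Q(x))\Psi$ in $\ell^2(\Z;\C^2)$. Here $D$ is diagonal with
entries $\pm(n+j\omega)$, the operator $Q$ couples $j$ only to $j\pm1$, and
$\|Q\|\le C|b|_*$. Use the index $0$ for the block $j=0$ and $*$ for its
complement. Suppose that
\begin{equation}\label{riccati}
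H'-D_*H+HD_0=Q_{*0}+Q_{**}H-HQ_{0*}H .
\end{equation}
Then each solution of $\Psi_0'=(D_0+Q_{0*}H)\Psi_0$ gives a solution
$(\Psi_0,H\Psi_0)$ of the system. We call these solutions \emph{slow}.

The map $H\mapsto D_*H-HD_0$ multiplies entries by $\pm j\omega$ or
$\pm(\lambda+j\omega)$, $j\ne0$. These numbers have real parts of modulus
at least $g$. So the left side of \eqref{riccati} has an inverse
$\mathcal K$ of norm at most $2/g$ on bounded Hilbert--Schmidt valued
functions on $\R$. It is given entrywise by convolution with one-sided
exponentials, and is holomorphic in $\lambda$. Since $|b|_*/g\le L^{-3}$,
the contraction principle gives a unique small solution $H$. It is
holomorphic in $\lambda$, and $H=\mathcal KQ_{*0}+O(|b|_*^2/g^2)$. Define
$$i\varphi(\lambda)=\int\operatorname{tr}(Q_{0*}H)\,dx .$$
We have $2\partial a=\sum_\pm q_\pm e^{\pm i\omega\theta}$, with $q_+=q$
and $q_-=\bar b'-\omega\bar b$. Hence
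$$\operatorname{tr}(Q_{0*}\mathcal KQ_{*0})=\sum_\pm\Big(
q_\pm(\partial_x+\lambda\mp\omega)^{-1}\overline{q_\pm}
+\overline{q_\pm}(\partial_x-\lambda\mp\omega)^{-1}q_\pm\Big).$$
With $\hat q(\xi)=\int qe^{-i\xi x}dx$ we have
$|\hat q_-(\xi)|=|\hat q(-\xi)|$. By Plancherel's theorem, the integral of
the last expression is
$$\frac1{2\pi}\int\big(|\hat q(\xi)|^2-|\hat q(-\xi)|^2\big)
\Big(\frac1{\lambda-\omega-i\xi}+\frac1{\lambda+\omega+i\xi}\Big)d\xi .$$
The second factor is
$-2\int_0^\infty\sinh(\lambda y)e^{-(\omega+i\xi)y}dy$, so this equals
$\Phi_b(\lambda)$. We have proved (c).

Now let $n$ be real, $0<|n|\le N$. By \eqref{dirac}, the form
$e^{-a}(\psi_1\,d(x+i\theta)+\psi_2\,d(x-i\theta))$ is closed. As no
frequency $n+j\omega$ vanishes, it equals $du$ for a unique $u$ with those
frequencies, and $u$ solves the conductivity equation. (For nonintegral
$n$, $u$ is quasiperiodic in $\theta$.) Outside the ring,
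$2\Psi_0=(u_n'+nu_n,\,u_n'-nu_n)$. Let $T_n$ send $y_n(u;-\ell)$ to
$y_n(u;2\ell)$ for slow $u$. Gronwall's inequality and Liouville's formula
give (a), and the determinant identity holds for nonintegral $n$ too.

A slow solution grows at most like $e^{N|x|}$. So on each side of the ring
its modes with $j\neq0$ are multiples of $e^{-|n+j\omega||x|}$. If $u,v$
are slow for $n$ and $-n$, these modes contribute parallel vectors to
$W(u,v)$ and drop out. Hence
\begin{equation}\label{symp}
\det(T_ny,T_{-n}y')=\det(y,y'),\qquad\det T_n\det T_{-n}=1 .
\end{equation}
The symmetry $(\psi_1,\psi_2)\mapsto(\overline{\psi_2},\overline{\psi_1})$
and the uniqueness of $H$ give $i\varphi(-2n)=\overline{i\varphi(2n)}$.
With \eqref{symp}, this shows that $\varphi$ is real and odd on a real
interval around $0$. Thus $\varphi\in\mathcal A_{\omega-g}$.

For (b), let $v$ be slow for $-n$, with $y_{-n}(v;2\ell)=y'$ a unit vector.
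At $x=-\ell$ and $x=2\ell$, the other modes of $v$ sum to a function of
mean zero which is $O(e^{-M\ell/3})$, with its gradient, because
$M\ell=NL^3$. There $|\nabla u|\le C/\ell$ by harmonicity. Equating the two
values of $W(u,v)$ and using \eqref{symp}, we get
$$\det\big(y_n(u;2\ell)-T_ny_n(u;-\ell),\,y'\big)=O(e^{-M\ell/4})$$
for every unit vector $y'$.
\end{proof}

\subsection{Prescribing the phase}
Let $\chi(\lambda)=1-\exp(-N/\cos(\lambda/M))$. On $|\Re\lambda|\le M$ we
have $\Re\cos(\lambda/M)\ge ce^{|\Im\lambda|/M}$, so
\begin{equation}\label{chi}
|\chi|\le C\min\{1,Ne^{-|\Im\lambda|/M}\},\qquad
|\chi-1|\le e^{-N}\ \text{ on }[-M,M].
\end{equation}

\begin{Lemma}\label{step}
Let $M$ be large, let $S\in[M/2+2g,M]$ be an integer, and let
$e^{-N}\le\eps\le M^{-\alpha}$. If $F\in\mathcal A_S$ and
$\|F\|_S\le\eps M$, there is a ring with $\omega=S-g$ such that
$$|b|_*\le CML^3\big(\eps\log\tfrac1\eps\big)^{1/2},\qquad
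\|\chi F-\varphi\|_{S-2g}\le\eps^{5/4}M .$$
\end{Lemma}
\begin{proof}
Put
$$v(y)=\frac{e^{\omega|y|}}{2\pi}\int(\chi F)(i\xi)\,e^{-i\xi y}\,d\xi .$$
This function is real and odd. Shifting the contour towards the edges of
the strip and using \eqref{chi} gives
$M|v|+|v'|\le C\eps M^3L^2e^{-g|y|}$. By Fourier inversion,
$\chi F(\lambda)=\int e^{\lambda y-\omega|y|}v(y)\,dy$. Set
$$d=g^{-1}\log\tfrac1\eps\le L^{-3},\qquad
R=\Big\lfloor\frac{\ell}{5d}\Big\rfloor,\qquad
A^2=\frac{\eps ML^2}{R}\le CL^6\eps\log\tfrac1\eps,$$
$$b_0(x)=Ae^{-\omega|x|}+\frac{i\,v(x)}{8\omega RA}.$$
Then $M|b_0|+|b_0'|\le CMAe^{-g|x|}$. Formula \eqref{Phi} can be rewritten
as
$$\Phi_b(\lambda)=2i\int e^{\lambda y-\omega|y|}\,
(\omega^2-\partial_y^2)\Big(\Im\int b(x+y)\overline{b(x)}\,dx\Big)dy .$$
For $b_0$ the imaginary part is $(4\omega R)^{-1}v*e^{-\omega|\cdot|}$.
Since $(\omega^2-\partial_y^2)e^{-\omega|y|}=2\omega\delta_0$, we obtain
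$\Phi_{b_0}=i\chi F/R$.

Multiply $b_0$ by the piecewise linear cutoff which equals $1$ on $[-d,d]$
and $0$ outside $[-2d,2d]$. Let $b$ be the sum of $R$ translates of the
result, spaced $5d$ apart. It is supported in an interval of length $\ell$,
and $|b|_*\le CMA\le N$.

On $|\Re\lambda|<\omega-g$, the kernel in \eqref{Phi} is at most
$2e^{-g|x-x'|}$. So the truncations, and the interactions between different
translates, contribute
$$|\Phi_b-i\chi F|\le CR\,(MA/g)^2e^{-gd}\le CML^6\eps^2 .$$
By Lemma \ref{ring}(c),
$|i\varphi-\Phi_b|\le CML^{13}(\eps\log\frac1\eps)^{3/2}$. As
$\eps\le M^{-\alpha}$, the sum of these errors is at most $\eps^{5/4}M$ for
large $M$.
\end{proof}

\subsection{The hidden rotation}
Take $m=\lceil M^{2\alpha}L^9\rceil$ and
$F_0=\pi\lambda\chi(\lambda)/(2m)$. By \eqref{chi},
$\|F_0\|_M\le\eps_0M$ with $\eps_0=CM^{-2\alpha}L^{-8}$. Apply Lemma
\ref{step} repeatedly, with
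$$S_j=M-2gj,\qquad\eps_j=\eps_0^{(5/4)^j},\qquad
F_{j+1}=\chi F_j-\varphi_j,$$
and stop at the first $J$ with $\eps_J<e^{-N}$. Then $J\le CL$, so the
$S_j$ stay in the permitted range. Summing over $j$ and using \eqref{chi},
\begin{equation}\label{total}
\sum_{j<J}\varphi_j(2n)=\frac{\pi n}m+O(e^{-N/2}),\qquad|n|\le N .
\end{equation}

Place the $J$ rings in $-2<x<-1$, with gaps of length $2\ell$. They fit,
since $J\ell\le C/L$. Let $\gamma_1$ be given by these rings, by
\eqref{core} in $x<-2$, and by $1$ elsewhere. Let $\gamma_2$ be given by
\eqref{core} in $x<-2$, and by the mirror image $\gamma_1(x,-\theta)$ in
$x\ge-2$. Every ring has $|b|_*\le CM^{1-\alpha}L^{-1/2}$. So in $x\ge-2$
we have
$$|\gamma_j-1|+M^{-1}|\nabla\gamma_j|\le CM^{-\alpha}L^{-1/2},$$
and $\gamma_j\to1$ in $C^\alpha(\D)$.

Let $u_j$ be $\gamma_j$-harmonic in $\D$, with boundary values of unit
$H^{1/2}$ norm. Put
$$w_n(x)=\det\big(y_n(u_1;x),\,y_{-n}(u_2;x)\big).$$
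Both functions are harmonic within distance $1/2$ of the circles $x=-1/2$
and $x=-5/2$. So on these circles $|y_n(u_j)|\le Ce^{-|n|/4}$ for $n\ne0$,
and $w_0=0$ because the total fluxes vanish. By Green's formula,
$$\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})u_1,u_2\rangle
=-2\pi\sum_nw_n(-\tfrac12).$$

In $-3<x<0$, both $u_1$ and $\check u_2(x,\theta)=u_2(x,-\theta)$ are
$\gamma_1$-harmonic, and $y_{-n}(u_2)=y_n(\check u_2)$. For $0<|n|\le N$,
let $\mathbf T_n$ be the ordered product of the matrices of the rings and
of the two free propagators which complete the passage from $-5/2$ to
$-1/2$. The latter have determinant one. By Lemma \ref{ring}, both $u_1$
and $\check u_2$ satisfy
$$y_n(\,\cdot\,;-\tfrac12)=\mathbf T_n\,y_n(\,\cdot\,;-\tfrac52)
+O(e^{CNL-NL^3/4}).$$
Taking determinants and using \eqref{total},
$$w_n(-\tfrac12)=e^{i\pi n/m}w_n(-\tfrac52)+O(e^{-N/2}).$$
The modes $|n|>N$ contribute $O(e^{-N/2})$ on both circles. Hence
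$$\sum_nw_n(-\tfrac12)=\sum_ne^{i\pi n/m}w_n(-\tfrac52)+O(e^{-N/3}).$$
The sum on the right is the Wronskian of $u_1(x,\theta+\pi/m)$ and $u_2$.
It vanishes, because both are $\gamma_2$-harmonic in the disc $x<-2$.

We conclude that
$$0<\rho\le Ce^{-M/(3L^5)},\qquad
\|\gamma_1-\gamma_2\|_{L^1(\D)}\ge cM^{-2\alpha^2}L^{-10}.$$
For $\sigma>2\alpha^2$ and large $M$, the second quantity exceeds
$|\log\rho|^{-\sigma}$. \qed

\end{document}
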